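\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newcounter{theoremintro}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{thmintro}[theoremintro]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{examples}[lemma]{Examples}
\newtheorem{parag}[lemma]{}

\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathrm V}
\newcommand{\SR}{\mathrm S}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Typ}{Typ}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\title{Test monoids for the realization problem}
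\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16E50, 06F05; Secondary 16D40, 20M18}

\begin{document}

\begin{abstract}
We exhibit explicit refinement monoids that have every countable conical refinement monoid as a subquotient. One of them is the type monoid $\M_2$ of the free inverse monoid on two generators. Others arise by freely refining a single relation, such as $2x=3x$. It follows that the realization problem for von Neumann regular rings, or for exchange rings, has a positive answer if and only if one of these monoids is realizable. It also follows that the problem is equivalent to its formally weaker version for the Cuntz semigroup of a ring. We do not decide whether $\M_2$ is realizable.
\end{abstract}

\maketitle

\section{Introduction}

The finitely generated projective modules over a unital ring $R$ are organized by the monoid $\V(R)$ of their isomorphism classes. For the countably generated ones, Antoine, Ara, Bosa, Perera and Vilalta introduced in \cite{AABPV} an ordered monoid $\SR(R)$, the Cuntz semigroup of $R$. Quingles has shown that it is the usual Cuntz semigroup when $R$ is a C*-algebra \cite{Qui}. A basic question about either invariant is which values it takes.

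The question is especially difficult for rings with many idempotents. If $R$ is von Neumann regular, or more generally an exchange ring, then $\V(R)$ is a conical refinement monoid \cite{AGOP}, and it determines $\SR(R)$. The \emph{realization problem}, which goes back to Goodearl \cite{Goo95} and is surveyed in \cite{Ara09}, asks whether every countable conical refinement monoid is of the form $\V(R)$ for a regular ring $R$. Some bound on the cardinality is needed, by a theorem of Wehrung \cite{Weh98}. The answer is positive for finitely generated monoids \cite{ABP} and for countable super adaptable monoids \cite{ABCPV}. These monoids are tame, that is, direct limits of finitely generated refinement monoids.

Among wild monoids, the basic example is the monoid $\M_1$ obtained by successive refinements of the relation $x+y=x+z$. It is attached to the free inverse monoid on one generator, and Ara and Goodearl realized it by a regular algebra over any countable field \cite{AG17}. The natural next example is its analogue $\M_2$ on two generators. We show that this next example is already the whole problem.

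The monoid $\M_2$ has a short description. Let $A$ range over the finite nonempty subtrees of the Cayley graph of the free group $F_2$, and let $B$ range over the subsets of the set $\partial A$ of vertices outside $A$ and adjacent to it. Then $\M_2$ is generated by symbols $[A|B]$, subject to
\begin{equation}\label{eq:pres}
\begin{aligned}
[gA|gB]&=[A|B] &&(g\in F_2),\\
[A|B]&=[A\cup\{g\}|B]+[A|B\cup\{g\}] &&(g\in\partial A\setminus B).
\end{aligned}
\end{equation}
We call a countable conical refinement monoid $N$ a \emph{test monoid} if every countable conical refinement monoid is isomorphic to $J/I$ for some order-ideals $I\subseteq J$ of $N$.

\begin{thmintro}[\ref{prp:state}, \ref{thm:universal}]\label{thmA}
The monoid $\M_2$ is a test monoid, and it has a faithful state. Moreover, it has an order-ideal of which every countable conical refinement monoid with an order-unit is a quotient.
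\end{thmintro}

Ara and Exel \cite{AE} associate to a finite presentation $\cP$ of a conical monoid a refinement monoid $\M(\cP)$, in which the relations are refined as freely as possible. A single relation can suffice to make it a test monoid.

\begin{thmintro}[\ref{thm:relation}]\label{thmB}
Suppose that $\cP$ contains a relation $\sum_i r_ix_i=\sum_i s_ix_i$ such that
\[
\max_i r_i\geq2,\qquad \max_i s_i\geq 2,\qquad \max_i\,(r_i+s_i)\geq3.
\]
Then $\M(\cP)$ is a test monoid.
\end{thmintro}

This applies to $2x=3x$, the relation used in \cite{Ara09} and \cite{ABCPV} to produce a non-separative refinement monoid.

The consequences for rings also involve the Cuntz semigroup. For an exchange ring, $\SR(R)$ is the monoid $\Lambda_\sigma(\V(R))$ of countably generated intervals in $\V(R)$. It does not distinguish two modules each of which is a summand of the other, so prescribing $\SR(R)$ asks for less than prescribing $\V(R)$. The two problems are nevertheless equivalent.

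\begin{thmintro}[\ref{thm:rings}]\label{thmC}
Let $\cC$ be the class of unital regular rings or of unital exchange rings, or the class of algebras of either kind over a fixed field. The following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item Every countable conical refinement monoid is realizable in $\cC$.
\item $\M_2$ is realizable in $\cC$.
\item $\M(\cP)$ is realizable in $\cC$ for some $\cP$ as in Theorem~\ref{thmB}.
\item Every countable conical refinement monoid with an order-unit and a faithful state is realizable in $\cC$.
\item For every countable conical refinement monoid $M$ with an order-unit, there is $R\in\cC$ with $\SR(R)\cong\Lambda_\sigma(M)$.
\item There is $R\in\cC$ with $\SR(R)\cong\Lambda_\sigma(\M_2)$.
\end{enumerate}
\end{thmintro}

These results fall short of a solution of the realization problem. We have neither realized $\M_2$ nor found an obstruction to doing so, and what is proved here is a reduction.

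The proofs rest on earlier work. Wehrung showed, using Dobbertin's measures on Boolean algebras \cite{Dob}, that every countable conical refinement monoid is a type monoid \cite{Weh17}; his dynamical system depends on the monoid and has countably many generators. The spaces of trees that we use are due to Munn \cite{Munn} and to Ara and Exel \cite{AE}. Their closed invariant subspaces are the convex subshifts of Ara and Lolk \cite{AL}, who related them to ideals of separated graph algebras. What we add is a coding of every such system in one fixed space of trees that preserves the type monoid exactly. It is modelled on the classical embedding of a free group of countable rank in $F_2$.

Section~\ref{sec:typ} gives a criterion for one type monoid to be a subquotient of another. The monoids $\M_r$ are described in Section~\ref{sec:trees}. Theorems~\ref{thmA} and~\ref{thmB} are proved in Sections~\ref{sec:codes} and~\ref{sec:relation}, and Theorem~\ref{thmC} in Section~\ref{sec:rings}.

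\section{Type monoids and their subquotients}\label{sec:typ}

In this section we fix our conventions and prove the lemma through which all subquotients will be obtained.

\begin{parag}[Refinement monoids]\label{par:monoids}
Monoids are commutative and carry the algebraic preorder, and $\N=\{0,1,2,\dots\}$. A monoid is \emph{conical} if $x+y=0$ implies $x=y=0$. It has \emph{refinement} if, whenever $x_1+x_2=y_1+y_2$, there are $z_{ij}$ with $x_i=z_{i1}+z_{i2}$ and $y_j=z_{1j}+z_{2j}$. A \emph{state} on a monoid with order-unit $u$ is a homomorphism to $[0,\infty)$ sending $u$ to $1$. It is \emph{faithful} if it vanishes only at $0$.

An \emph{order-ideal} of $N$ is a submonoid $I$ such that $x\leq y\in I$ implies $x\in I$. The quotient $N/I$ identifies $x$ and $y$ when $x+i=y+i'$ for some $i,i'\in I$. A \emph{subquotient} of $N$ is a monoid $J/I$, where $I\subseteq J$ are order-ideals. Taking inverse images of order-ideals shows that a subquotient of a subquotient is a subquotient.

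If $M$ is a conical refinement monoid, then so is $M\sqcup\{\infty\}$, where $\infty$ is absorbing. Indeed, $\infty+x=\infty+y$ is refined by $z_{11}=\infty$, $z_{12}=y$, $z_{21}=x$, $z_{22}=0$. This monoid has order-unit $\infty$ and contains $M$ as an order-ideal.
\end{parag}

\begin{parag}[Systems and type monoids]\label{par:typ}
A \emph{system} $(X,S)$ is a compact, metrizable, zero-dimensional space $X$ with a countable set $S$ of homeomorphisms between clopen subsets. Let $\langle S\rangle$ be the set of composites of elements of $S$, their inverses, and identity maps of clopen sets. For $f,g\in C(X,\N)$, write $f\sim g$ if there are $\theta_1,\dots,\theta_n\in\langle S\rangle$ with
\[
f=\sum_i1_{\dom\theta_i},\qquad g=\sum_i1_{\ran\theta_i}.
\]
The monoid $C(X,\N)$ has refinement, so any decomposition of $f$ can be matched by cutting the domains of the $\theta_i$ into clopen pieces. This shows that $\sim$ is transitive, hence a congruence, and that
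\begin{equation}\label{eq:split}
f_1+f_2\sim g\implies g=g_1+g_2\ \text{ for some } g_1\sim f_1,\ g_2\sim f_2.
\end{equation}
The \emph{type monoid} is $\Typ(X,S)=C(X,\N)/{\sim}$. It is countable and conical, and it has refinement by \eqref{eq:split}. We write $[W]$ for the class of $1_W$; then $[X]$ is an order-unit. Homomorphisms from $\Typ(X,S)$ to a monoid correspond to finitely additive, $S$-invariant maps on the clopen subsets of $X$. See \cite[Chapter~4]{Weh17} for background.
\end{parag}

\begin{lemma}\label{lma:subquotient}
Let $(Z,T)$ and $(X,S)$ be systems, let $U\subseteq X$ be clopen, and let $\kappa\colon Z\to U$ be continuous and injective. Assume that:
\begin{enumerate}[{\rm (a)}]
\item for each $\tau\in T$ there is $\theta\in\langle S\rangle$ with $\theta\kappa=\kappa\tau$ on $\dom\tau$;
\item whenever $\theta\in\langle S\rangle$ and $z\in Z$ satisfy $\theta\kappa(z)\in U$, there is $\tau\in\langle T\rangle$ with $z\in\dom\tau$ and $\theta\kappa=\kappa\tau$ on $\dom\tau$.
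\end{enumerate}
Let $J$ be the order-ideal of $\Typ(X,S)$ generated by $[U]$. Then there are an order-ideal $I\subseteq J$ and an isomorphism $J/I\cong\Typ(Z,T)$ taking the class of $[U]$ to $[Z]$.
\end{lemma}

\begin{proof}
By \eqref{eq:split}, $J$ consists of the classes of the functions supported in $U$. An equivalence between two such functions only involves maps with domain and range in $U$; call these maps \emph{internal}. Since $\kappa$ is a closed embedding, each clopen subset of $Z$ is the inverse image of a clopen subset of $U$. Thus $f\mapsto f\kappa$ maps $C(U,\N)$ onto $C(Z,\N)$.

Let $\theta\in\langle S\rangle$ be internal. By (b) and compactness, $\kappa^{-1}(\dom\theta)$ is the disjoint union of the domains of finitely many $\tau_i\in\langle T\rangle$ that satisfy $\theta\kappa=\kappa\tau_i$ on their domains. The ranges of the $\tau_i$ are disjoint subsets of $\kappa^{-1}(\ran\theta)$. They cover this set because, by (b) for $\theta^{-1}$, a point that $\theta$ maps into $\kappa(Z)$ lies in $\kappa(Z)$. Hence $[f]\mapsto[f\kappa]$ is a well defined surjective homomorphism $\pi\colon J\to\Typ(Z,T)$, and $\pi([U])=[Z]$. Put $I=\pi^{-1}(0)$, which is an order-ideal by conicality.

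Conversely, let $\tau\in\langle T\rangle$. The property in (a) passes to inverses and composites, so some $\theta\in\langle S\rangle$ satisfies $\theta\kappa=\kappa\tau$ on $\dom\tau$. Choose a clopen $W\subseteq U$ with $\kappa^{-1}(W)=\dom\tau$, and restrict $\theta$ to $W\cap\theta^{-1}(U)$. The restriction is internal, and
\[
\kappa^{-1}(\dom\theta)=\dom\tau,\qquad \kappa^{-1}(\ran\theta)=\ran\tau,
\]
where the second equality again uses (b) for $\theta^{-1}$.

Now suppose that $f,g\in C(U,\N)$ and $f\kappa\sim g\kappa$. By the previous paragraph there are $f'\sim g'$ in $C(U,\N)$ with $f'\kappa=f\kappa$ and $g'\kappa=g\kappa$. In the identity
\[
f+(f'-f)_+=f'+(f-f')_+,
\]
both positive parts vanish on $\kappa(Z)$, so their classes lie in $I$. Therefore $[f]$ and $[f']$ agree in $J/I$, and so do $[g]$ and $[g']$. As $[f']=[g']$, the map $J/I\to\Typ(Z,T)$ induced by $\pi$ is injective.
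\end{proof}

The next result is due to Wehrung \cite[Chapter~4]{Weh17}. We recall how it follows from Dobbertin's theorem, since we need it in this precise form.

\begin{proposition}[Dobbertin, Wehrung]\label{prp:DW}
Let $M$ be a countable conical refinement monoid with order-unit $u$. There is a system $(Z,T)$ such that $(\Typ(Z,T),[Z])\cong(M,u)$.
\end{proposition}

\begin{proof}
By \cite{Dob}, there are a compact, metrizable, zero-dimensional space $Z$ and a finitely additive $M$-valued map $m$ on its clopen sets with the following properties: $m(Z)=u$; $m(W)=0$ only for $W=\emptyset$; and whenever $m(W)=x_1+x_2$, there is a clopen partition $W=W_1\sqcup W_2$ with $m(W_i)=x_i$.

If $m(W)=m(W')$, a back-and-forth argument gives an $m$-preserving homeomorphism $W\to W'$. Let $T$ consist of one such map for each pair. Then $m$ induces a homomorphism $\Typ(Z,T)\to M$. It is surjective because every element of $M$ is a sum of elements below $u$. If $\sum_im(W_i)=\sum_jm(W_j')$, refinement gives partitions $W_i=\bigsqcup_jW_{ij}$ and $W'_j=\bigsqcup_iW'_{ij}$ with $m(W_{ij})=m(W'_{ij})$. Thus $\sum_i[W_i]=\sum_j[W'_j]$, and the homomorphism is injective.
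\end{proof}

\section{\texorpdfstring{The monoids $\M_r$}{The monoids Mr}}\label{sec:trees}

\begin{parag}[Spaces of trees]\label{par:trees}
Let $E$ be a finite set and let $F$ be the free group on $E$. Its Cayley graph has an edge labelled $e$ from $g$ to $ge$, for $g\in F$ and $e\in E$. Let $\Omega(E)$ be the set of connected subsets of this graph that contain $1$. It is a closed subspace of $\{0,1\}^F$. For $g\in F$, define
\[
\theta_g\colon\{\omega : g\in\omega\}\to\{\omega: g^{-1}\in\omega\},\qquad \theta_g(\omega)=g^{-1}\omega .
\]
We regard $\Omega(E)$ as a system with $S=\{\theta_e: e\in E\}$. A tree that contains $g$ contains every prefix of its reduced word, so $\langle S\rangle$ consists of the restrictions of the maps $\theta_g$ to clopen sets. A closed invariant subset of $\Omega(E)$ is a system in the same way.

When $E$ has $r$ elements we write $\M_r=\Typ(\Omega(E),S)$. By Munn's description of free inverse monoids \cite{Munn}, $\Omega(E)$ is the spectrum of the semilattice of idempotents of the free inverse monoid on $E$.
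\end{parag}

\begin{proposition}\label{prp:presentation}
The monoid $\M_r$ is presented by the generators $[A|B]$ and the relations \eqref{eq:pres}, with $F$ in place of $F_2$.
\end{proposition}

\begin{proof}
Let $N$ be the monoid so presented. If $1\in A$, put
\[
\Omega(A,B)=\{\omega: A\subseteq\omega,\ B\cap\omega=\emptyset\}.
\]
In general, the class of $\Omega(g^{-1}A,g^{-1}B)$ does not depend on $g\in A$, and these classes satisfy \eqref{eq:pres}. This defines a homomorphism $N\to\M_r$.

Let $D_n$ be the ball of radius $n$ in $F$. Call $(A,B)$ \emph{$n$-complete} if $1\in A\subseteq D_n$ and $B=\partial A\cap D_n$. The corresponding sets $\Omega(A,B)$ partition $\Omega(E)$, and any given clopen set is a union of them when $n$ is large. Suppose that $1\in A$ and $A\cup B\subseteq D_n$. Apply the second relation in \eqref{eq:pres} to vertices of $D_n$ for as long as this is possible. The result expresses $[A|B]$ as the sum of the $[A'|B']$ over the $n$-complete pairs with $\Omega(A',B')\subseteq\Omega(A,B)$.

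For a clopen set $W$, it follows that the sum $m(W)\in N$ of the $[A'|B']$ over the $n$-complete pairs with $\Omega(A',B')\subseteq W$ is independent of $n$, for large $n$. The map $m$ is finitely additive, and $m(\Omega(A,B))=[A|B]$. A clopen subset of $\dom\theta_e$ is a disjoint union of sets $\Omega(A,B)$ with $e\in A$, and $\theta_e$ maps such a set onto $\Omega(e^{-1}A,e^{-1}B)$. Thus $m$ is invariant, and it induces an inverse $\M_r\to N$.
\end{proof}

\begin{example}\label{exa:M1}
For $r=1$ the trees $A$ are paths. Consider the generators given by a path with $l+1$ vertices. Write $y_l$ and $z_l$ for the two with $|B|=1$, write $a_{l+1}$ for the one with $|B|=2$, and, if $l\geq1$, write $x_{l-1}$ for the one with $B=\emptyset$. The relations become $x_0+y_0=x_0+z_0$ and
\[
y_l=y_{l+1}+a_{l+1},\qquad z_l=z_{l+1}+a_{l+1},\qquad x_l=x_{l+1}+y_{l+1}=x_{l+1}+z_{l+1}.
\]
Thus $\M_1$ is the monoid studied in \cite{AG15} and realized in \cite{AG17}. It is separative \cite{AG15}, so it is not a test monoid.
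\end{example}

\begin{proposition}\label{prp:state}
There are homomorphisms $\rho_n\colon\M_r\to\N$, for $n\geq1$, such that every nonzero element has nonzero image under one of them. Moreover, $\M_r$ has a faithful state.
\end{proposition}

\begin{proof}
Enumerate the finite trees in $\Omega(E)$ as $A_1,A_2,\dots$, and put
\[
\rho_n([f])=\sum_{g\in A_n}f(g^{-1}A_n).
\]
For $e\in E$, the map $g\mapsto ge$ is a bijection from $\{g\in A_n: ge\in A_n\}$ onto $\{g\in A_n: ge^{-1}\in A_n\}$, so $\rho_n$ is well defined. The finite trees are dense in $\Omega(E)$, since $A\in\Omega(A,B)$. Hence a nonzero $f$ has $\rho_n([f])>0$ for some $n$. The required state is $\sum_n2^{-n}|A_n|^{-1}\rho_n$.
\end{proof}

\section{Coding systems by trees}\label{sec:codes}

We now turn Lemma~\ref{lma:subquotient} into a method for placing a system inside a space of trees. The idea is to build a labelled graph over the system and to send each point to the universal cover of that graph.

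\begin{parag}[Codes]\label{par:code}
Let $(Z,T)$ be a system, let $X\subseteq\Omega(E)$ be closed and invariant, and let $U\subseteq X$ be clopen. Suppose that we are given:
\begin{itemize}
\item a countable discrete set $V$ with a base point $o$;
\item a clopen set $Y\subseteq Z\times V$ that contains $Z_0=Z\times\{o\}$;
\item for each $e\in E$, a homeomorphism $y\mapsto ye$ between clopen subsets of $Y$, which near each point of its domain has the form $(z,v)\mapsto(\tau(z),v')$ for fixed $\tau\in\langle T\rangle$ and $v,v'\in V$.
\end{itemize}
For a reduced word $g\in F$, define $yg$ by applying these maps and their inverses one letter at a time. The map $y\mapsto yg$ has clopen domain, and locally it has the form above. Put
\[
\omega(y)=\{g\in F: yg\text{ is defined}\}\in\Omega(E).
\]
If $(yg)h$ is defined, then cancelling letters shows that $y(gh)$ is defined and equal to it. Applying this also to $yg$ and $g^{-1}$, we get
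\begin{equation}\label{eq:equiv}
\omega(yg)=g^{-1}\omega(y)\qquad\text{for }g\in\omega(y).
\end{equation}
We call these data a \emph{code for $(Z,T)$ in $(X,U)$} if:
\begin{enumerate}[(C1)]
\item $\omega(y)\in X$ for all $y\in Y$, and $\omega(y)\in U$ if and only if $y\in Z_0$;
\item the map $\kappa\colon Z\to U$ given by $\kappa(z)=\omega(z,o)$ is injective;
\item for each $\tau\in T$ there is $g\in F$ with $(z,o)g=(\tau(z),o)$ for all $z\in\dom\tau$.
\end{enumerate}
\end{parag}

\begin{lemma}\label{lma:code}
If $(Z,T)$ has a code in $(X,U)$, then $\Typ(Z,T)$ is a quotient of the order-ideal of $\Typ(X,S)$ generated by $[U]$, with $[U]$ mapped to $[Z]$.
\end{lemma}

\begin{proof}
For each $g\in F$ the set $\{z: g\in\kappa(z)\}$ is clopen, so $\kappa$ is continuous. We check the conditions of Lemma~\ref{lma:subquotient}. Condition (a) follows from (C3) and \eqref{eq:equiv}.

For (b), let $\theta$ be a restriction of $\theta_g$, and suppose that $\theta\kappa(z)\in U$. By \eqref{eq:equiv} and (C1), $(z,o)g\in Z_0$. Hence there is $\tau\in\langle T\rangle$ such that $(z',o)g=(\tau(z'),o)$ for all $z'$ in a clopen neighbourhood of $z$, which we may take inside $\kappa^{-1}(\dom\theta)$. Restrict $\tau$ to this neighbourhood. Then $\theta\kappa=\kappa\tau$ on $\dom\tau$, by \eqref{eq:equiv}.
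\end{proof}

\begin{theorem}\label{thm:universal}
Let $E=\{a,b\}$, let $v=[\{1\}|\{a^{-1}\}]\in\M_2$, and let $J$ be the order-ideal generated by $v$. For every countable conical refinement monoid $M$ with order-unit $u$, there are an order-ideal $I\subseteq J$ and an isomorphism $J/I\cong M$ taking the class of $v$ to $u$. In particular, $\M_2$ is a test monoid.
\end{theorem}

\begin{proof}
Choose $(Z,T)$ as in Proposition~\ref{prp:DW}. Adding to $T$ the identity maps of all clopen sets does not change $\langle T\rangle$, so we assume that they belong to $T$. Write $T=\{\tau_1,\tau_2,\dots\}$, with repetitions if necessary.

Take $V=\N$, $o=0$ and $Y=Z\times\N$. Define
\[
(z,n)a=(z,n+1),\qquad (z,n)b=(\tau_n(z),n),
\]
where the second expression is defined exactly when $n\geq1$ and $z\in\dom\tau_n$. These are homeomorphisms between clopen subsets of $Y$, of the required local form. Let $X=\Omega(E)$ and $U=\{\omega: a^{-1}\notin\omega\}$, so that $[U]=v$.

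The point $(z,n)a^{-1}$ is undefined exactly when $n=0$, which gives (C1). For $n\geq1$ we have $a^nb\in\kappa(z)$ if and only if $z\in\dom\tau_n$. These domains separate the points of $Z$, which gives (C2). Finally, $(z,0)a^nba^{-n}=(\tau_n(z),0)$ for $z\in\dom\tau_n$, which gives (C3). The first assertion now follows from Lemma~\ref{lma:code}.

An arbitrary countable conical refinement monoid $M$ is an order-ideal of $M\sqcup\{\infty\}$, to which the first assertion applies. Thus $M$ is a subquotient of $\M_2$.
\end{proof}

\section{Refining a single relation}\label{sec:relation}

\begin{parag}[The monoid $\M(\cP)$]\label{par:MP}
Let $\cP$ consist of generators $x_1,\dots,x_p$ and finitely many relations
\[
\sum_ir_{ki}x_i=\sum_is_{ki}x_i .
\]
We always assume that both sides of each relation are nonzero and that each generator occurs in some relation.

For the $k$th relation, give the generator $x_i$ a set of $r_{ki}$ \emph{outgoing slots} and a set of $s_{ki}$ \emph{incoming slots}, all these sets being disjoint. Let $E_k$ be the set of pairs $(\delta,\epsilon)$, where $\delta$ is an outgoing slot and $\epsilon$ an incoming slot of the $k$th relation, and let $E=\bigsqcup_kE_k$. We say that an edge labelled $(\delta,\epsilon)$ \emph{uses} the slot $\delta$ at its source and the slot $\epsilon$ at its target.

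Let $X(\cP)\subseteq\Omega(E)$ be the set of trees with the following property: at each vertex the slots used are exactly those of one generator, and each is used once. That generator is the \emph{type} of the vertex. The set $X(\cP)$ is closed and invariant, and we put
\[
\M(\cP)=\Typ(X(\cP),S).
\]
If $X_i$ is the set of trees in which the vertex $1$ has type $x_i$, then
\[
\sum_ir_{ki}[X_i]=\sum_{e\in E_k}[\dom\theta_e]=\sum_{e\in E_k}[\ran\theta_e]=\sum_is_{ki}[X_i].
\]
So the relations of $\cP$ hold in $\M(\cP)$. Up to subdividing each edge, $X(\cP)$ is the configuration space that Ara and Exel attach to the separated graph of $\cP$; see \cite{AE}.
\end{parag}

\begin{theorem}\label{thm:relation}
Suppose that some relation $\sum_ir_ix_i=\sum_is_ix_i$ of $\cP$ satisfies $\max_ir_i\geq2$, $\max_is_i\geq2$ and $\max_i(r_i+s_i)\geq3$. Then $\M_2$ is a subquotient of $\M(\cP)$. In particular, $\M(\cP)$ is a test monoid.
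\end{theorem}

\begin{proof}
Exchanging the two sides of the relation only reverses some edges, and gives an isomorphic system. We may therefore fix $i$ with $r_i\geq2$ and $r_i+s_i\geq3$, and $j$ with $s_j\geq2$. Among the slots of this relation, choose distinct outgoing slots $\alpha,\alpha'$ of $x_i$ and distinct incoming slots $\beta,\beta'$ of $x_j$. Choose also a slot $\gamma\notin\{\alpha,\alpha',\beta\}$ of $x_i$ in this relation; if $i=j$, take $\gamma=\beta'$.

Call an edge \emph{marked} if its label is $\mu=(\alpha,\beta)$. Call a slot \emph{safe} if it belongs to this relation and is neither $\alpha$ nor $\beta$. An edge that uses a safe slot is not marked. We shall build a code for $Z=\Omega(\{a,b\})$, with $T=\{\theta_a,\theta_b\}$, in $(X(\cP),U)$, where $U=\{\omega\in X(\cP):\mu\in\omega\}$.

\smallskip
\noindent\emph{Step 1: a finite tree with one marked edge.}
We consider finite trees with typed vertices and edges labelled in $E$, in which the edges at a vertex use distinct slots of its type. An unused slot at a vertex is called \emph{free}.

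Start with one marked edge, and let $o$ be its source. This tree has the free safe slots $\alpha'$ at the source and $\beta'$ at the target. We can enlarge it in two ways without adding marked edges.
\begin{itemize}
\item At a free safe incoming slot $\epsilon$, attach a vertex of type $x_i$ by an edge labelled $(\alpha,\epsilon)$. The new vertex has two free safe slots, $\alpha'$ and $\gamma$, the first of which is outgoing.
\item At a free safe outgoing slot $\delta$, attach a vertex of type $x_j$ by an edge labelled $(\delta,\beta)$. The new vertex has the free safe incoming slot $\beta'$.
\end{itemize}
These operations let us trade a free safe slot for one of the opposite direction, and increase the number of free safe slots. We thus obtain a finite tree $G$ with exactly one marked edge and with four distinct free safe slots, called \emph{ports}: two outgoing ones, $p_a$ and $p_b$, and two incoming ones, $p_{a^{-1}}$ and $p_{b^{-1}}$. For $c\in\{a,b\}$, let $e_c\in E$ be the pair formed by the slots of $p_c$ and $p_{c^{-1}}$.

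\smallskip
\noindent\emph{Step 2: filling the free slots.}
For each slot $\delta$ of $\cP$, choose a slot $\delta^*$ of the same relation and of the opposite direction, with $\alpha^*=\beta'$ and $\beta^*=\alpha'$. An edge that uses $\delta$ and $\delta^*$ is never marked. To \emph{fill} a free slot $\delta$, attach a new vertex by an edge that uses $\delta$ and $\delta^*$, and then fill the free slots of the new vertex in the same way.

Let $V$ be the countable tree obtained by filling all the free slots of $G$, including the ports. For $c\in\{a^{\pm1},b^{\pm1}\}$, let $V_c$ be the subtree attached at $p_c$.

\smallskip
\noindent\emph{Step 3: the code.}
Let $Y\subseteq Z\times V$ be the clopen set obtained by deleting the points $(\xi,v)$ with $v\in V_c$ and $c\in\xi$. Make $Y$ into a labelled graph as follows. In each fibre $\{\xi\}\times V$, keep the edges of $V$ between the remaining points. For $c\in\{a,b\}$ and $c\in\xi$, add an edge labelled $e_c$ from the port $p_c$ in the fibre over $\xi$ to the port $p_{c^{-1}}$ in the fibre over $c^{-1}\xi$.

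Since $c^{-1}\in c^{-1}\xi$, both ports were left free by the deletion, and every port left free receives exactly one new edge. Thus at each point of $Y$ every slot of its type is used exactly once. In particular, following the edges with a given label $e\in E$ defines a partial injection $y\mapsto ye$. On each set $Z\times\{v\}$, the edges present depend only on which of $a^{\pm1},b^{\pm1}$ belong to $\xi$. So these maps are homeomorphisms between clopen sets, of the local form required in Paragraph~\ref{par:code}.

By \eqref{eq:equiv}, the slots used at a vertex $g$ of $\omega(y)$ are those used at $yg$, whence $\omega(y)\in X(\cP)$. The sources of marked edges in $Y$ are exactly the points of $Z_0$. This proves (C1).

For $c\in\{a,b\}$, let $w_c$ be the word read along the following path: go in $G$ from $o$ to the port $p_c$, cross an edge labelled $e_c$, and go in $G$ from the port $p_{c^{-1}}$ to $o$. This word is reduced, since the path never leaves a vertex through the slot by which it arrived. Put $w_{c^{-1}}=w_c^{-1}$. For $c\in\{a^{\pm1},b^{\pm1}\}$ we have
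\[
(\xi,o)w_c=(c^{-1}\xi,o)\qquad\text{whenever }c\in\xi,
\]
which proves (C3).

Suppose instead that $c\notin\xi$ and that $(\xi,o)w_c$ is defined. The corresponding path enters $\{\xi\}\times V_c$ and does not backtrack, so it ends there. Therefore
\[
c\in\xi\iff w_c\in\kappa(\xi)\ \text{ and }\ w_c^{-1}\kappa(\xi)\in U,
\]
and in that case $\kappa(c^{-1}\xi)=w_c^{-1}\kappa(\xi)$. By induction on the length of a reduced word in $a$ and $b$, the tree $\kappa(\xi)$ determines whether the word belongs to $\xi$. This proves (C2).

By Lemma~\ref{lma:code}, $\M_2$ is a subquotient of $\M(\cP)$. The last assertion follows from Theorem~\ref{thm:universal}.
\end{proof}

\begin{examples}
Each of the following relations gives a test monoid.
\begin{enumerate}[(i)]
\item The Leavitt relation $mx=nx$, for $m,n\geq2$.
\item The relation $2x+y=2x+z$ from the definition of separative cancellation. This contrasts with $x+y=x+z$, which leads to $\M_1$.
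\item The relation $mx=ny$, for $m,n\geq2$ and $(m,n)\neq(2,2)$.
\end{enumerate}
\end{examples}

\section{Regular rings, exchange rings, and Cuntz semigroups}\label{sec:rings}

Throughout this section, $\cC$ is a class of unital exchange rings that is closed under matrix rings, corners and quotients. The classes in Theorem~\ref{thmC} have these properties; see \cite{Goo91,Nic}.

\begin{parag}[Realizable monoids]\label{par:realizable}
For an ideal $\mathfrak a$ of a unital ring $R$, let $\V(\mathfrak a)\subseteq\V(R)$ be the set of classes of the finitely generated projective modules $P$ with $P=P\mathfrak a$. It is an order-ideal. We say that $M$ is \emph{realizable in $\cC$} if $M\cong\V(\mathfrak a)$ for an ideal $\mathfrak a$ of a ring $R\in\cC$.

Suppose in addition that $M$ has an order-unit $u$, represented by an idempotent $e\in M_n(R)$. Then $R'=eM_n(R)e$ belongs to $\cC$, and $(\V(R'),[R'])\cong(M,u)$. So in this case the ring can be taken unital, with any prescribed order-unit.
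\end{parag}

\begin{lemma}\label{lma:realsub}
Every subquotient of a monoid that is realizable in $\cC$ is realizable in $\cC$.
\end{lemma}

\begin{proof}
Let $R\in\cC$, let $I$ be an order-ideal of $\V(R)$, and let $\mathfrak a$ be the sum of the trace ideals of the modules whose class lies in $I$. Clearly $I\subseteq\V(\mathfrak a)$. If $P$ is finitely generated projective and $P=P\mathfrak a$, then $P$ is a quotient, hence a summand, of a finite direct sum of such modules. Thus $I=\V(\mathfrak a)$.

Since $R$ is an exchange ring, $\V(R/\mathfrak a)\cong\V(R)/\V(\mathfrak a)$ by \cite[Proposition~1.4]{AGOP}. If $J\supseteq I$ is another order-ideal, then $J/I$ is an order-ideal of $\V(R)/I$. By the first paragraph, it is the monoid of an ideal of $R/\mathfrak a$.
\end{proof}

\begin{parag}[Cuntz semigroups and intervals]
We use the module picture of $\SR(R)$ from \cite[Section~4]{AABPV}. For countably generated projective modules, $P\precsim Q$ means that the inclusion in $P$ of each finitely generated submodule factors through $Q$. The ordered monoid $\SR(R)$ is the antisymmetrization of this preorder.

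An \emph{interval} in a monoid $M$ is a nonempty, upward directed, hereditary subset. The countably generated intervals form an ordered monoid $\Lambda_\sigma(M)$ under inclusion. Its compact elements are the principal intervals; see \cite[Section~2]{AABPV}. They form a copy of the antisymmetrization $\overline M$ of $M$.
\end{parag}

The following lemma is a standard consequence of Warfield's theorem.

\begin{lemma}\label{lma:S}
If $R$ is a unital exchange ring, then $\SR(R)\cong\Lambda_\sigma(\V(R))$.
\end{lemma}

\begin{proof}
By \cite{War}, a countably generated projective module $P$ is a direct sum $\bigoplus_{n}P_n$ of finitely generated ones. Let $I(P)$ be the set of classes of its finitely generated summands. This is the interval generated by the partial sums of $\sum_n[P_n]$. Hence $I(P\oplus Q)=I(P)+I(Q)$, and every countably generated interval is of the form $I(P)$.

If $P\precsim Q$, then the identity of each finitely generated summand of $P$ factors through $Q$, so $I(P)\subseteq I(Q)$. Conversely, assume that $I(P)\subseteq I(Q)$. A finitely generated submodule of $P$ lies in some $P_1\oplus\dots\oplus P_n$, which is isomorphic to a summand of $Q$. Thus $P\precsim Q$.
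\end{proof}

\begin{theorem}\label{thm:rings}
Conditions {\rm(i)--(vi)} of Theorem~\ref{thmC} are equivalent for the class $\cC$.
\end{theorem}

\begin{proof}
Condition (i) clearly implies (iii) and (iv). Condition (iv) implies (ii) by Proposition~\ref{prp:state}. Condition (iii) implies (ii) by Theorem~\ref{thm:relation} and Lemma~\ref{lma:realsub}, and (ii) implies (i) by Theorem~\ref{thm:universal} and the same lemma. Next, (i) implies (v) by Paragraph~\ref{par:realizable} and Lemma~\ref{lma:S}, and (vi) is a special case of (v).

It remains to show that (vi) implies (ii). A conical monoid with a faithful state is antisymmetric: if $y=x+z$ and $y\leq x$, then the state vanishes on $z$, so $z=0$. In particular $\overline{\M_2}=\M_2$.

Let $R$ be as in (vi). Using Lemma~\ref{lma:S} and comparing compact elements, we get $\overline{\V(R)}\cong\M_2$. Since $\V(R)$ is conical, only $0$ maps to $0$ in $\overline{\V(R)}$. The faithful state of $\M_2$ therefore yields, after normalization, a faithful state on $\V(R)$. Hence $\V(R)$ is antisymmetric, and $\V(R)\cong\M_2$.
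\end{proof}

In the regular case, a positive answer would be witnessed by the quotients of a single ring.

\begin{corollary}\label{cor:single}
Suppose that $\M_2$ is realizable by a regular ring. Then there are a prime field $k$ and a unital regular $k$-algebra $Q$ with the following properties:
\begin{enumerate}[{\rm(i)}]
\item $Q$ is a subdirect product of simple artinian rings.
\item For every countable conical refinement monoid $M$ with order-unit $u$, there is an ideal $\mathfrak a$ of $Q$ with $(\V(Q/\mathfrak a),[Q/\mathfrak a])\cong(M,u)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:rings}, there is a unital regular ring $R$ with $\V(R)\cong\M_2\sqcup\{\infty\}$, and necessarily $[R]=\infty$. If $e\in R$ is a central idempotent, then one of $[eR]$ and $[(1-e)R]$ is the order-unit $\infty$, which forces $e\in\{0,1\}$. The centre of $R$ is regular \cite[Theorem~1.14]{Goo91}, so it is a field. Let $k$ be its prime field.

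Let $J$ and $v$ be as in Theorem~\ref{thm:universal}. A corner $Q$ of a matrix ring over $R$ satisfies $(\V(Q),[Q])\cong(J,v)$. Then (ii) follows from Theorem~\ref{thm:universal} and the proof of Lemma~\ref{lma:realsub}.

For (i), let $\rho_n$ be as in Proposition~\ref{prp:state}, and choose an ideal $\mathfrak a_n$ of $Q$ with $\V(\mathfrak a_n)=J\cap\rho_n^{-1}(0)$. Then $\rho_n$ induces a homomorphism $\V(Q/\mathfrak a_n)\to\N$ that vanishes only at $0$. So the regular ring $Q/\mathfrak a_n$ has no infinite family of nonzero orthogonal idempotents, and is therefore semisimple. The ideal $\bigcap_n\mathfrak a_n$ contains no nonzero idempotent, so it is zero.
\end{proof}

\begin{remark}
For regular algebras over an uncountable field, condition (i) of Theorem~\ref{thmC} is known to fail. The obstruction, due to Goodearl, applies to non-cancellative monoids with a faithful state; see \cite[Section~4]{Ara09}. By Theorem~\ref{thm:rings}, none of the monoids in Theorem~\ref{thmB} is realizable by such an algebra. This includes the one obtained from $2x=3x$, which has no states at all.
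\end{remark}

\end{document}
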